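\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\begin{document}
\title{The strong-field QCD transition and the magnetic critical end point from ultraviolet completions of a holographic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct five-dimensional Einstein--Maxwell--dilaton (EMD) models that
reproduce both the order and the temperature of the lattice QCD transition at
$eB=4$ and $9\GeV^2$. Our starting point is the calibration of Liu, Zhang, Liu,
and Cao. It has a critical end point (CEP) at $(7.22\GeV^2,95.9\MeV)$, but
gives $94\MeV$ at $9\GeV^2$, where the lattice finds $63\pm5\MeV$. We continue
its potential and coupling into the ultraviolet and derive the resulting
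thermodynamics analytically. With a monotonic coupling, a first-order
transition at $9\GeV^2$ stays above $83\MeV$. With a positive nonmonotonic
coupling, the crossover at $98\MeV$ and the first-order transition at $63\MeV$
are reached to any accuracy, with an arbitrarily small change of the weak-field
entropy. The CEP positions compatible with these conditions are exactly the
points of the lattice window with $eB_c/T_c^2\geq785.8$. One completion is
solved in closed form. It gives $63.2\MeV$ at $9\GeV^2$ and
$(eB_c,T_c)\simeq(7.94\GeV^2,71.9\MeV)$. The strong-field lattice temperatures
enter as inputs.
\end{abstract}
\maketitle

\section{Introduction}

The thermal transition of QCD is sensitive to a background magnetic
field~\cite{Andersen,MSreview,BrandtEndrodi}. Large fields are expected in the
early universe~\cite{Vachaspati} and in heavy-ion collisions~\cite{Skokov}.
A magnetic field also causes no sign problem. A critical end point (CEP) in the
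plane of field and temperature can therefore be studied both on the lattice and
in models.

Lattice QCD finds a crossover at zero field~\cite{Aoki}, whose temperature
falls as the field grows~\cite{Bali2011}. The equation of state has been
computed up to $eB=0.7\GeV^2$~\cite{Bali2014}, and the limit of very large
field shows a first-order transition~\cite{Endrodi}. D'Elia
\emph{et al.}~\cite{DElia} obtained
\begin{equation}
\label{eq:lattice}
\begin{aligned}
T_{\rm pc}&=98\pm3\MeV &&\text{at } eB=4\GeV^2,\\
T_t&=63\pm5\MeV &&\text{at } eB=9\GeV^2.
\end{aligned}
\end{equation}
The first transition is a crossover and the second is of first order. We call
the rectangle $4<eB/\mathrm{GeV}^2<9$, $63<T/\mathrm{MeV}<98$ the lattice
window.

Einstein--Maxwell--dilaton (EMD) models describe QCD thermodynamics through a
potential $V(\phi)$ and a gauge coupling
$f(\phi)$~\cite{GubserNellore,DGR,Rougemont}. Cao and Liu~\cite{CaoLiu} found a
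magnetic CEP at $(2.86\GeV^2,119\MeV)$. Cai \emph{et al.}~\cite{Cai} learned a
nonmonotonic coupling from lattice data and found $(1.6\GeV^2,89.6\MeV)$. Both
fields lie below the lattice window. The closest earlier work is that of Liu,
Zhang, Liu, and Cao~\cite{Liu}. They fitted a monotonic coupling to the entropy
at $eB\leq0.4\GeV^2$ and obtained a CEP inside the window. Their transition
temperature at $9\GeV^2$ is $94.3\MeV$, six lattice errors above
eq.~\eqref{eq:lattice}. We know of no holographic model that reproduces the
weak-field entropy together with both entries of eq.~\eqref{eq:lattice}.

We show that such models exist. We keep the functions of ref.~\cite{Liu} for
$\phi\geq\epsilon$ and replace their continuation towards the boundary. The
action stays of two-derivative form, and $V$ and $f$ depend on neither $T$ nor
$eB$. For $\epsilon\to0$, the new region acts on the thermodynamics through two
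functions of the field. We derive bounds on these functions and show how to
prescribe them. This removes the discrepancy at $9\GeV^2$ and determines the
set of CEP positions that remain possible.

Several ingredients are known in other settings. The division of the bulk at a
radial cutoff is that of the holographic Wilsonian renormalisation
group~\cite{HP,FLR}. A field-dependent scale and anisotropy of the low-energy
theory occur in strong-field QCD~\cite{MS2002}, and field-dependent couplings
are inserted by hand in quark models~\cite{Farias,Ferreira}. A growing gauge
coupling on an exponential potential is used in anisotropic
inflation~\cite{WKS,KSW}. Steering a whole family of trajectories with one pulse
sequence is the idea of ensemble control~\cite{LiKhaneja}.

Section~\ref{sec:model} sets out the equations and the results that we take
from ref.~\cite{Liu}. Section~\ref{sec:uv} constructs the completions, and
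section~\ref{sec:phase} derives their phase diagrams.
Section~\ref{sec:summary} gives our conclusions and their limitations. The
convergence arguments are collected in appendix~\ref{app:limits}.

\section{The magnetised Einstein--Maxwell--dilaton model}
\label{sec:model}

\subsection{Radial equations and dictionary}

We write $U=-V$ and abbreviate $eB$ by $B$. The action
is~\cite{DGR,Rougemont}
\begin{equation}
S=\frac1{2\kappa^2}\int d^5x\sqrt{-g}
\Bigl[R-\frac{(\partial\phi)^2}{2}+U-\frac f4F^2\Bigr].
\end{equation}
With the proper distance $\ell$ increasing towards the boundary, the ansatz is
$F=b\,dx_1\wedge dx_2$ and
\begin{equation}
\begin{aligned}
ds^2={}&d\ell^2+e^{2a}\bigl(-e^{\sigma}dt^2+e^{-\sigma}dx_3^2\bigr)\\
&+e^{2c}\bigl(dx_1^2+dx_2^2\bigr).
\end{aligned}
\end{equation}
Dots denote $d/d\ell$. We define
\begin{equation}
\begin{gathered}
H=\tfrac12(\dot a+\dot c),\qquad m=\dot a-\dot c,\qquad n=\dot\sigma,\\
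v=-\dot\phi,\qquad E=b^2e^{-4c}f(\phi).
\end{gathered}
\end{equation}
The equations of refs.~\cite{Rougemont,Liu} then read
\begin{subequations}
\label{eq:eom}
\begin{align}
\dot H+4H^2&=U/3-E/12,\label{eq:H}\\
\dot m+4Hm&=E/2,\label{eq:m}\\
\dot n+4Hn&=0,\label{eq:n}\\
\dot v+4Hv&=U'-\tfrac12b^2e^{-4c}f',\label{eq:v}\\
v^2&=24H^2-2m^2-n^2-2U+E.\label{eq:constraint}
\end{align}
\end{subequations}
Where $v\neq0$, eq.~\eqref{eq:v} follows from the other four.

Let the boundary be an $\mathrm{AdS}_5$ point at $\phi=0$, with
\begin{equation}
\label{eq:ads}
\frac{U(\phi)}{U(0)}=1+\frac{\nu(4-\nu)}{24}\phi^2+\cdots,\qquad 0<\nu<2.
\end{equation}
Physical coordinates are fixed by
\begin{equation}
\label{eq:norm}
a-c\to0,\qquad \sigma\to0,\qquad \phi\,e^{\nu a}\to\Lambda^\nu ,
\end{equation}
where the scale $\Lambda$ is a constant of the model. In these coordinates
$B=F_{12}$, the temperature is the surface gravity divided by $2\pi$, and $s$ is
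$2\pi/\kappa^2$ times the horizon area per unit volume.

\subsection{The calibrated base model}
\label{sec:base}

The base model $(U_0,f_0)$ is the fit of ref.~\cite{Liu}. It has $U_0(0)=12$,
$\nu=1.26706$, $f_0>0$, and $f_0'\leq0$. Its black branes are labelled by the
horizon value $\phi_0$ and by their physical field, which we call $b$. Their
temperature and entropy density are $T_0(\phi_0,b)$ and $s_0(\phi_0,b)$. We put
$D=\partial T_0/\partial\phi_0$.

We use the transition criteria of ref.~\cite{Liu}. The crossover lies at the
steepest rise of $s/T^3$ in the transition region. The first-order temperature
follows from equal pressures, with $dp=s\,dT$ at fixed field. Only the family of
solutions connected to zero field is considered. The following numerical results
of ref.~\cite{Liu} are our inputs.
\begin{enumerate}
\item[(a)] For $0\leq b\leq10\GeV^2$, the solutions form a smooth family with
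positive dilaton and positive source. We fix a compact range of $(\phi_0,b)$
that covers the transition and the fitted temperatures, $114$--$305\MeV$.
\item[(b)] There is one CEP, where $D=\partial_{\phi_0}D=0$ while
$\partial_{\phi_0}^2D\neq0$ and $\partial_bD\neq0$. Its field is
$b_c=7.2200\GeV^2$. The transition is a crossover with $D\neq0$ for $b<b_c$, and
of first order for $b>b_c$.
\item[(c)] The criteria select a single continuous transition line $\Theta(b)$.
Its values at $b=b_c$, $9$, and $10\GeV^2$ are $95.855$, $94.277$, and
$93.561\MeV$. From the phase diagram we use only the loose bounds
$\Theta>93\MeV$ on the first-order segment and $\Theta(1\GeV^2)>50\MeV$.
\end{enumerate}
We have not recomputed these inputs. No numerical solution of
eqs.~\eqref{eq:eom} is used anywhere else in this paper.

\section{Ultraviolet completion of the EMD model}
\label{sec:uv}

\subsection{Completed models and their thermodynamics}
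\label{sec:completion}

A completion is a pair of smooth functions $\hat U>0$ and $\hat f\geq0$ on an
interval $[\phi_\infty,0]$ with the following properties.
\begin{enumerate}
\item[(i)] $\hat U(0)=12$, and $\hat U'>0$ on $(\phi_\infty,0]$. The end point
$\phi_\infty$ is an $\mathrm{AdS}_5$ point of the form~\eqref{eq:ads}, with its
own exponent.
\item[(ii)] $\hat f$ vanishes near $0$ and is constant near $\phi_\infty$.
\item[(iii)] Let the outer solution be the solution of eqs.~\eqref{eq:eom} with
$(\hat U,\hat f)$ and the initial data
\begin{equation}
\label{eq:rest}
H=1,\quad \phi=v=m=n=a=c=\sigma=0 .
\end{equation}
For all $b$ in a range $[0,b_{\max}]$, with $b_{\max}\leq10\GeV^2$, it has $v>0$
thereafter and reaches the $\mathrm{AdS}_5$ point with a nonzero source.
\end{enumerate}
We compare the outer solutions at field $b$ and at zero field at equal $\phi$,
and define
\begin{equation}
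\label{eq:shifts}
\begin{aligned}
\delta a(b)&=\lim_{\phi\to\phi_\infty}\,[a(\phi;b)-a(\phi;0)],\\
\delta c(b)&=\lim_{\phi\to\phi_\infty}\,[c(\phi;b)-c(\phi;0)].
\end{aligned}
\end{equation}
Their difference $\lambda=\delta a-\delta c$ measures the anisotropy. We also
require that $be^{-2\delta c(b)}$ have a positive derivative.

The completed model equals $(U_0,f_0)$ for $\phi\geq\epsilon$. For
$\phi<\epsilon$ it is
\begin{equation}
\label{eq:completed}
\begin{aligned}
U(\phi)&=\tfrac1{12}U_0(\epsilon)\,\hat U(\phi-\epsilon),\\
f(\phi)&=f_0(\epsilon)+e^{4A_\epsilon}\hat f(\phi-\epsilon),
\end{aligned}
\end{equation}
where $e^{A_\epsilon}=\Lambda\epsilon^{-1/\nu}$. The coupling is positive, and
$\kappa^2$ is unchanged. The corners at $\phi=\epsilon$ can be rounded with an
arbitrarily small effect (appendix~\ref{app:smooth}).

Each black brane of the base model remains an exact solution for
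$\phi\geq\epsilon$. Its data at $\phi=\epsilon$ tend to eq.~\eqref{eq:rest} as
$\epsilon\to0$, once $A_\epsilon$ is subtracted from $a$ and $c$. Its
continuation therefore tends to the outer solution. We choose the scale of the
completed model so that the zero-field outer solution is normalised as in
eq.~\eqref{eq:norm}. At nonzero field, the same normalisation requires
multiplying $(t,x_3)$ by $e^{\delta a}$ and $(x_1,x_2)$ by $e^{\delta c}$. Hence,
for $\epsilon\to0$,
\begin{equation}
\label{eq:map}
T=e^{-\delta a}\,T_0,\quad B=e^{-2\delta c}\,b,\quad
\frac{s}{T^3}=e^{2\lambda}\frac{s_0}{T_0^3}.
\end{equation}
Appendix~\ref{app:match} shows that the convergence is uniform and holds for
all derivatives with respect to $(\phi_0,b)$. Below, this limit is always taken
at a fixed completion.

\subsection{Bounds on the rescaling}
\label{sec:bounds}

Equation~\eqref{eq:m} states that the derivative of $e^{2a+2c}m$ is
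$e^{2a+2c}E/2\geq0$. Thus $m\geq0$ on the outer solution, and
$\lambda=\int m\,d\ell\geq0$. Every completion therefore obeys
\begin{equation}
\label{eq:bound1}
\frac{B}{T^2}=e^{2\lambda}\frac{b}{T_0^2}\geq\frac{b}{T_0^2}.
\end{equation}

If the coupling is monotonic, $\hat f'\leq0$, we have in addition
\begin{equation}
\label{eq:bound2}
B\,T^2\geq b\,T_0^2,\qquad B\geq b .
\end{equation}
To prove this, use $\rho=-\phi$ as the radial variable. Let $\bar H>0$ and
$\bar v$ belong to the zero-field outer solution. By property (ii), the
solutions at field $b$ and at zero field coincide for small $\rho$.

We first show that $H\leq\bar H$. Wherever $H\geq\bar H$, the quantity
$P=(24H^2-2\hat U)^{1/2}$ satisfies $P\geq\bar v>0$. The constraint gives
$v\leq(P^2+E)^{1/2}\leq P+E/(2P)$. Equation~\eqref{eq:H} then yields
\begin{equation}
\frac{dH}{d\rho}=-\frac{P^2+E/2}{6v}\leq-\frac P6\leq-\frac{\bar v}6
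=\frac{d\bar H}{d\rho}.
\end{equation}
The difference $H-\bar H$ can therefore never become positive.

Next, eq.~\eqref{eq:v} with $\hat f'\leq0$ and $H\leq\bar H$ gives
\begin{equation}
\frac{d(v-\bar v)}{d\rho}\geq\hat U'\Bigl(\frac1v-\frac1{\bar v}\Bigr).
\end{equation}
The right side is positive wherever $v<\bar v$, so $v\geq\bar v$ throughout.
It follows that
\begin{equation}
\delta a+\delta c=2\int\Bigl(\frac Hv-\frac{\bar H}{\bar v}\Bigr)d\rho\leq0 .
\end{equation}
By eq.~\eqref{eq:map}, this is the first inequality in eq.~\eqref{eq:bound2}.
Together with $\lambda\geq0$ it gives $\delta c\leq0$, which is the second.

\subsection{Pulses of the coupling on an exponential potential}
\label{sec:pulses}

We now construct completions whose shifts can be calculated. On a long interval
we take
\begin{equation}
\hat U=12\,e^{X\phi/3},\qquad 0<X<\sqrt6 .
\end{equation}
Appendix~\ref{app:cap} joins the far end of this interval to an
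$\mathrm{AdS}_5$ point. We introduce $\tau=-\phi/X$ and
\begin{equation}
\begin{aligned}
Q&=\frac{24H^2-2\hat U}{X^2H^2},&\qquad \mu&=\frac m{XH},\\
x&=\frac{E}{X^2H^2},& y&=\frac v{XH}.
\end{aligned}
\end{equation}
The outer solution has $n=0$, so the constraint is $y^2=Q-2\mu^2+x$. We also
have $d\tau=Hy\,d\ell$ and $d\ln H/d\tau=-X^2(Q+x/2)/(6y)$.
Equations~\eqref{eq:eom} become
\begin{subequations}
\label{eq:reduced}
\begin{align}
\frac{dQ}{d\tau}&=\frac{24-X^2Q}{3}\Bigl(1-\frac{Q+x/2}{y}\Bigr),\\
\frac{d\mu}{d\tau}&=\frac1y\Bigl[\frac{Xx}2-4\mu
+\frac{X^2}{6}\Bigl(Q+\frac x2\Bigr)\mu\Bigr],\\
\frac{dc}{d\tau}&=\frac{1-X\mu/2}{y},\qquad
\frac{d(a-c)}{d\tau}=\frac{X\mu}{y}.
\end{align}
\end{subequations}

While $\hat f=0$, the data~\eqref{eq:rest} give $\mu=0$ and
$dQ/d\tau=(24-X^2Q)(1-\sqrt Q)/3$. Thus $Q$ rises from $0$ to $1$, and $c-\tau$
tends to a constant $c_0$. The fixed point $(Q,\mu)=(1,0)$ is the
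Chamblin--Reall domain wall~\cite{CR}. We let the solution approach it, and
beyond that we write the coupling as
\begin{equation}
\label{eq:pulse_f}
\hat f=\frac{2X^2}{24-X^2}\,\hat U\,e^{4(\tau+c_0)}\,h(\tau),\qquad h\geq0 .
\end{equation}
This is a function of $\phi$ alone. The running shifts are
$\delta c=c-\tau-c_0$ and $\lambda=a-c$. In terms of the local field
$z=be^{-2\delta c}$,
\begin{equation}
x=hz^2\,\frac{24-X^2Q}{24-X^2}.
\end{equation}
The local field starts at $b$ and ends at the physical field $B$.

Consider a rectangular pulse of height $h$ and small width $w$ in $\tau$, which
the solution enters at the fixed point. Inside the pulse, $y=(1+hz^2)^{1/2}$ to
leading order. Up to $O(w^2)$, the changes across it are
\begin{equation}
\begin{gathered}
\Delta Q=-w\gamma\frac{(y-1)^2}{y},\qquad
\Delta\mu=wX\frac{y^2-1}{2y},\\
\Delta(\delta c)=w\Bigl(\frac1y-1\Bigr),\qquad \Delta\lambda=0,
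\end{gathered}
\end{equation}
where $\gamma=4-X^2/6$. After the pulse, both $Q-1$ and $\mu$ decay as
$e^{-\gamma\tau}$ to linear order. During the decay,
$d\delta c/d\tau=-(Q-1)/2-X\mu/2$ and $d\lambda/d\tau=X\mu$. The decay therefore
adds $-(\Delta Q+X\Delta\mu)/(2\gamma)$ to $\delta c$ and $X\Delta\mu/\gamma$ to
$\lambda$. The total changes are $wK_c$ and $wK_\lambda$, where
\begin{equation}
\label{eq:kernels}
\begin{aligned}
K_c(hz^2)&=\frac{1-\alpha}2(y-1)+\frac{3+\alpha}2\Bigl(\frac1y-1\Bigr),\\
K_\lambda(hz^2)&=\alpha\Bigl(y-\frac1y\Bigr),\qquad
\alpha=\frac{3X^2}{24-X^2}.
\end{aligned}
\end{equation}
Here $0<\alpha<1$.

The kernel $K_c$ is negative at weak field and positive at strong field. A pulse
speeds up the dilaton, which shortens the flow. It also increases the energy
lost to friction, which lengthens the flow afterwards. The second effect
dominates at strong field.

Take many narrow and widely separated pulses, and let those with heights in
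$[h,h+dh]$ have total width $w\varrho(h)\,dh$. When the heights are evenly
interleaved, the train realises the flow
\begin{equation}
\label{eq:flow}
\begin{aligned}
\frac{d\ln z}{dw}&=-2\int_0^\infty K_c(hz^2)\,\varrho(h)\,dh,\\
\frac{d\lambda}{dw}&=\int_0^\infty K_\lambda(hz^2)\,\varrho(h)\,dh
\end{aligned}
\end{equation}
to any accuracy. Appendix~\ref{app:train} proves this for a single height, and
for continuous densities with $0\leq\varrho\leq Ch^{-1-\zeta}$ and
$1/2<\zeta<1$.

\subsection{Attainable rescalings}
\label{sec:attain}

The pulse trains lead to the following result.

\emph{Let $B(b)$ and $\lambda(b)$ be smooth on $[0,10\GeV^2]$, with $B'>0$ and
$\lambda'\geq0$. Let $B=b$ and $\lambda=0$ near $b=0$. Then there are
completions whose functions $\ln(B/b)$ and $\lambda$ converge to the prescribed
ones. The convergence is uniform and includes every derivative with respect to
$\ln b$.}

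The difficulty is the condition $\varrho\geq0$. It is overcome by a zero of the
Mellin transform of $K_c$. For $1/2<\mathrm{Re}\,\zeta<1$, an integration by
parts and Euler's beta integral give
\begin{equation}
\begin{aligned}
\int_0^\infty\bigl[(1+x)^{1/2}-1\bigr]\frac{dx}{x^{1+\zeta}}&=I(\zeta),\\
\int_0^\infty\bigl[(1+x)^{-1/2}-1\bigr]\frac{dx}{x^{1+\zeta}}
&=(1-2\zeta)I(\zeta).
\end{aligned}
\end{equation}
The function $I(\zeta)=\Gamma(1-\zeta)\Gamma(\zeta-\frac12)/(2\sqrt\pi\,\zeta)$
has no zeros in this strip. Hence
\begin{equation}
\label{eq:mellin}
\begin{aligned}
\int_0^\infty K_c(hz^2)\frac{dh}{h^{1+\zeta}}
&=[2-(3+\alpha)\zeta]\,I(\zeta)\,z^{2\zeta},\\
\int_0^\infty K_\lambda(hz^2)\frac{dh}{h^{1+\zeta}}
&=2\alpha\zeta\,I(\zeta)\,z^{2\zeta}.
\end{aligned}
\end{equation}

A stage $(\psi,L)$ is an operation that sends $z$ to $\psi(z)$ and adds $L(z)$
to $\lambda$. We measure its accuracy by the supremum norms of the errors in
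$\ln\psi$ and $L$, and in finitely many of their derivatives in $u=\ln z$, on a
range $0<z\leq Z$. We call a stage attainable if, for any such accuracy, a pulse
train realises it at every sufficiently small $X$. Limits of attainable stages
are attainable. So are compositions, because trains at a common $X$ can be
placed one after another. The proof has three steps.

\emph{Anisotropy at fixed local field.} Choose $\varrho\propto h^{-1-\zeta}$
with $\zeta=2/(3+\alpha)$. The first integral in eq.~\eqref{eq:mellin} vanishes,
and the second is positive. The flow leaves $z$ fixed and adds
$\eta z^{2\zeta}$ to $\lambda$, with any chosen $\eta>0$. As $X\to0$, the
exponent tends to $4/3$. The stage $(z,\eta z^{4/3})$ is therefore attainable.

\emph{Change of local field without anisotropy.} Let $g(u)$ be smooth and
compactly supported, and take $\ln Z$ above its support. Add to $e^{-4u/3}g(u)$
a bump supported in $u>\ln Z$, so that the sum has zero integral. Repeat the sum
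periodically with a long period, and truncate its Fourier series. The result is
a real trigonometric polynomial
\begin{equation}
G(u)=\sum_jg_je^{2i\omega_ju},\qquad\omega_j\neq0 .
\end{equation}
For $z\leq Z$, the function $z^{4/3}G$ approximates $g$ and its derivatives.
Indeed, the only periodic copies in this range lie at large negative $u$, where
$z^{4/3}$ suppresses them. Now set
\begin{equation}
\label{eq:density}
\varrho(h)=h^{-5/3}\Bigl[N-\sum_j
\frac{g_j\,h^{-i\omega_j}}{3i\omega_j\,I(\frac23+i\omega_j)}\Bigr].
\end{equation}
The sum is real and bounded, so $\varrho>0$ for large $N$. At $\alpha=0$, the
term $N$ drops out by eq.~\eqref{eq:mellin}, and the flow is
\begin{equation}
\frac{du}{dw}=-2z^{4/3}G(u),\qquad\frac{d\lambda}{dw}=0 .
\end{equation}
With $\varrho$ held fixed, a small $\alpha$ changes these rates and their $u$
derivatives by $O(\alpha z^{4/3})$. The flow of the vector field $-2g(u)$ is
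thus attainable with $L=0$.

Let $\psi$ be any increasing diffeomorphism of $(0,\infty)$ that is the identity
at small and at large $z$. In the variable $u$, join it to the identity by linear
interpolation. This path is generated by a smooth time-dependent vector field of
compact support. Freezing the vector field on short time intervals expresses
$\psi$ as a limit of compositions of the flows just obtained. Hence $(\psi,0)$ is
attainable.

\emph{Composition.} For the prescribed functions and for $\eta>0$, define
\begin{equation}
\psi_1(b)=\Bigl[b^{4/3}+\frac{\lambda(b)}\eta\Bigr]^{3/4},\qquad
\psi_2=B\circ\psi_1^{-1}.
\end{equation}
Both maps have positive derivatives and are the identity near zero. We extend
them beyond the range in use so that they are also the identity at large $z$.
Apply $(\psi_1,0)$, then $(z,\eta z^{4/3})$, and then $(\psi_2,0)$. The final
field is $B(b)$, and the final anisotropy is $\lambda(b)+\eta b^{4/3}$. Letting
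$\eta\to0$ completes the proof.

\section{Strong-field phase structure and the critical end point}
\label{sec:phase}

\subsection{Transition line of a completed model}
\label{sec:line}

At fixed field, eq.~\eqref{eq:map} multiplies $T$ and $s$ by constants. This
preserves the turning points, the equal-pressure condition, and the point of
steepest rise of $s/T^3$. The limiting transition line is therefore
\begin{equation}
\label{eq:line}
(B,T)=\bigl(e^{-2\delta c(b)}\,b,\;e^{-\delta a(b)}\,\Theta(b)\bigr),
\end{equation}
and the order of the transition is that of the base model at $b$.

These features persist at small nonzero $\epsilon$. By input (b), the Jacobian
of $(D,\partial_{\phi_0}D)$ with respect to $(\phi_0,b)$ is
$-\partial_bD\,\partial^2_{\phi_0}D\neq0$ at the CEP. The implicit function
theorem gives a nearby nondegenerate CEP, at which the specific heat diverges.
The first-order temperature is a simple zero of the pressure difference, whose
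$T$ derivative is the entropy jump. It persists for the same reason. In the
crossover region, the condition $D\neq0$ is open. The slope of $s/T^3$ converges
uniformly there, so the position of its maximum converges as well.

\subsection{Monotonic couplings}
\label{sec:monotonic}

Suppose that a completion with $\hat f'\leq0$ has a first-order transition at
$B=9\GeV^2$. By eq.~\eqref{eq:bound2}, the corresponding base field satisfies
$b_c<b\leq9\GeV^2$, and
\begin{equation}
\label{eq:nogo}
T_t\geq\Theta(b)\sqrt{\frac bB}>93\MeV\sqrt{\frac{7.22}{9}}>83\MeV .
\end{equation}
This is four lattice errors above eq.~\eqref{eq:lattice}. The bound holds for
every admissible $\hat U$. No completion that keeps the monotonicity assumed in
ref.~\cite{Liu} can remove the discrepancy.

\subsection{A phase boundary in closed form}
\label{sec:example}

Pulses of a single height already suffice at $9\GeV^2$. We write $B_9=9\GeV^2$
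and take
\begin{equation}
\label{eq:parameters}
X^2=\frac{12}5,\qquad h=\frac{24}{B_9^2},\qquad w=\frac14,
\end{equation}
where $w$ is the total width. Then $\alpha=1/3$, $y^2=1+24z^2/B_9^2$, and
\begin{equation}
K_c=\frac{(y-1)(y-5)}{3y},\qquad K_\lambda=\frac{y^2-1}{3y}.
\end{equation}
The height is chosen to make $z=B_9$, or $y=5$, a fixed point of the flow. There
$\delta c=0$ and $\delta a=8w/5=2/5$, so that
\begin{equation}
T_t(9\GeV^2)=e^{-2/5}\times94.277\MeV=63.2\MeV .
\end{equation}
The width was selected to give this agreement. The value of $X$ is a convenient
choice and is not fitted.

Away from the fixed point, eq.~\eqref{eq:flow} gives
\begin{equation}
\begin{aligned}
\frac{dy}{dw}&=\frac{2(y-1)^2(y+1)(5-y)}{3y^2},\\
\frac{d\lambda}{dy}&=\frac{y}{2(y-1)(5-y)}.
\end{aligned}
\end{equation}
Let $y_b$ and $y_B$ be the values of $y$ at $z=b$ and $z=B$. Integration by
partial fractions gives
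\begin{equation}
\label{eq:closed}
\begin{gathered}
\Phi(y_B)-\Phi(y_b)=64w=16,\\
\lambda=\frac18\ln\frac{y_B-1}{y_b-1}+\frac58\ln\frac{5-y_b}{5-y_B},
\end{gathered}
\end{equation}
where
\begin{equation}
\Phi(y)=-\frac{12}{y-1}+\ln\frac{(y-1)^{21}(y+1)^4}{|5-y|^{25}}.
\end{equation}
The transition temperature is $T=\Theta(b)\,e^{-\lambda}\sqrt{B/b}$.

At $b=b_c$, we have $y_b=4.0553$, $y_B=4.4343$, and $\lambda=0.335$. The CEP of
this completion is
\begin{equation}
\label{eq:cep}
(eB_c,T_c)\simeq(7.94\GeV^2,\;71.9\MeV).
\end{equation}
Table~\ref{tab:example} lists further points. At $4\GeV^2$ the transition is a
crossover. Its temperature involves a value of $\Theta$ that ref.~\cite{Liu}
does not tabulate, so we leave it as a ratio.

\begin{table}[tbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccl}
\hline\hline
$b\;(\mathrm{GeV}^2)$ & $eB\;(\mathrm{GeV}^2)$ & $T/\Theta(b)$ &
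$T\;(\mathrm{MeV})$ & Type\\
\hline
$3.11$ & $4$ & $0.984$ & & crossover\\
$7.22$ & $7.94$ & $0.750$ & $71.9$ & CEP\\
$9$ & $9$ & $0.670$ & $63.2$ & first order\\
$10$ & $9.49$ & $0.632$ & $59.1$ & first order\\
\hline\hline
\end{tabular}
\caption{Transition line for the parameters~\eqref{eq:parameters}, evaluated
from eq.~\eqref{eq:closed} and input (c).}
\label{tab:example}
\end{table}

The effect at weak field is small. For $1\leq y\leq2$, both $K_\lambda$ and
$|K_c+K_\lambda|$ are at most $(y^2-1)/3$, and $|K_c|\leq2(y^2-1)/3$. Since
$z\leq B$ along the flow,
\begin{equation}
|\delta a|,\ \lambda\leq\frac{2B^2}{B_9^2},\qquad
|\delta c|\leq\frac{4B^2}{B_9^2}.
\end{equation}
At the fitted fields, $B\leq0.4\GeV^2$, the three factors in eq.~\eqref{eq:map}
differ from unity by at most $0.4\%$, $1.6\%$, and $0.8\%$, respectively.

\subsection{Both lattice temperatures and the allowed end points}
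\label{sec:main}

We now impose both entries of eq.~\eqref{eq:lattice} and remove the remaining
weak-field shift. The base CEP defines the dimensionless ratio
\begin{equation}
q_c=\frac{b_c}{\Theta(b_c)^2}\simeq785.8 .
\end{equation}
Given inputs (a)--(c), our main result is the following.

\emph{Let $(B_*,T_*)$ lie in the lattice window. The four conditions below can
be met together, to any accuracy, by completions of the base model if and only
if}
\begin{equation}
\label{eq:main}
B_*/T_*^2\geq q_c .
\end{equation}
\begin{enumerate}
\item \emph{The entropy equals that of ref.~\cite{Liu} for $B\leq1\GeV^2$ and
$114\leq T/\mathrm{MeV}\leq305$.}
\item \emph{At $4\GeV^2$ there is a crossover at $98\MeV$.}
\item \emph{At $9\GeV^2$ there is a first-order transition at $63\MeV$.}
\item \emph{The CEP lies at $(B_*,T_*)$.}
\end{enumerate}

Necessity is eq.~\eqref{eq:bound1} at the CEP. For sufficiency, we measure
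fields in $\mathrm{GeV}^2$ and put $q(b)=b/\Theta(b)^2$ and $q_*=B_*/T_*^2$. At
the two lattice points, $B/T^2$ equals $q_4\simeq416.5$ and $q_9\simeq2268$.

By input (c), $q$ is continuous and $q(1)<400<q_4<q_c$. There is thus a field
$b_4\in(1,b_c)$ with $q(b_4)=q_4$. Every point of the window has $q_*<q_9$. By
continuity, there is also a field $b_9\in(b_c,10)$ with $q(b_9)<q_cq_9/q_*$.

Choose a smooth $B(b)$ with $B'>0$, equal to $b$ for $b\leq1$, such that
\begin{equation}
B(b_4)=4,\qquad B(b_c)=B_*,\qquad B(b_9)=9 .
\end{equation}
Choose a smooth $\lambda(b)$ that vanishes for $b\leq b_4$ and has
\begin{equation}
\lambda(b_c)=\frac12\ln\frac{q_*}{q_c},\qquad
\lambda(b_9)=\frac12\ln\frac{q_9}{q(b_9)}.
\end{equation}
Equation~\eqref{eq:main} and the choice of $b_9$ give
$0\leq\lambda(b_c)<\lambda(b_9)$. We can therefore take $\lambda$ nondecreasing.

Section~\ref{sec:attain} provides completions that approach these two functions.
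Along the line~\eqref{eq:line}, $B/T^2=e^{2\lambda}q(b)$. This ratio equals
$q_4$, $q_*$, and $q_9$ at $B=4$, $B_*$, and $9$, which gives the three required
temperatures. The orders are correct because $b_4<b_c<b_9$. For $b\leq1$,
eq.~\eqref{eq:map} is the identity, which gives the first condition. By
section~\ref{sec:line}, all four conditions hold within any given tolerance for
a finite train of smooth pulses and a nonzero $\epsilon$. This completes the
proof.

Table~\ref{tab:comparison} compares the result with earlier work.
Equation~\eqref{eq:main} can also be written as
$T_c\leq35.7\MeV\,(eB_c/\mathrm{GeV}^2)^{1/2}$. As an illustration, suppose that
the CEP lies on the straight line through the central values in
eq.~\eqref{eq:lattice}. The bound then becomes $eB_c\geq5.76\GeV^2$ and
$T_c\leq85.7\MeV$. These two numbers depend on the linear interpolation.

\begin{table*}[tp]
\centering
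\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline\hline
 & CEP & $eB=4$ & $eB=9$\\
\hline
Lattice~\cite{DElia} & $4<eB_c<9$ & crossover, $98\pm3$ & first order, $63\pm5$\\
Cai \emph{et al.}~\cite{Cai} & $(1.6,\,89.6)$ & & \\
Cao and Liu~\cite{CaoLiu} & $(2.86,\,119)$ & first order, $114$ & first order\\
Liu \emph{et al.}~\cite{Liu} & $(7.22,\,95.9)$ & crossover & first order, $94.3$\\
Section~\ref{sec:example} & $(7.94,\,71.9)$ & crossover & first order, $63.2$\\
Section~\ref{sec:main} & any point of the window obeying eq.~\eqref{eq:main} &
crossover, $98$ & first order, $63$\\
\hline\hline
\end{tabular}
\caption{The strong-field transition on the lattice and in EMD models. Fields
are in $\mathrm{GeV}^2$ and temperatures in MeV. The earlier models extrapolate
from weak fields. The last two rows use strong-field lattice temperatures as
inputs.}
\label{tab:comparison}
\end{table*}

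\section{Summary}
\label{sec:summary}

We have shown that a single two-derivative EMD action can keep the weak-field
entropy fit of ref.~\cite{Liu} and reproduce the lattice transitions at $4$ and
$9\GeV^2$. Among ultraviolet completions of that fit, this requires a
nonmonotonic coupling. The compatible CEP positions in the lattice window are
exactly those with $eB_c/T_c^2\geq785.8$. The weak-field entropy therefore does
not select one CEP, even when both strong-field temperatures are added. A
completion with pulses of one height gives the phase boundary in closed form,
with a CEP at $(7.94\GeV^2,71.9\MeV)$.

These are statements about the model. The number $785.8$ is inherited from the
infrared calibration of ref.~\cite{Liu}, which has no error estimate, and it is
not a bound on QCD itself. Equations~\eqref{eq:nogo} and~\eqref{eq:main} concern
the limit $\epsilon\to0$. They do not constrain a new fit at finite $\phi$. The
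results of section~\ref{sec:uv} apply unchanged to any other base model with a
smooth family of solutions as in input (a).

Our couplings are large and vary rapidly in the far ultraviolet. We do not
propose them as a description of QCD at temperatures far above the fitted range.
They also change the temperature-independent part of the pressure, which is
subtracted here as in ref.~\cite{Liu}. The general construction controls the
entropy at each field, but not its second field derivative at $B=0$. Data on the
vacuum magnetisation and on the susceptibility would thus give further
constraints. We have not examined disconnected solutions or dynamical stability.

\appendix
\section{Limits and convergence}
\label{app:limits}

\subsection{Approach to an AdS point}
\label{app:ads}

Place the $\mathrm{AdS}_5$ point at $\phi=0$, and rescale $\ell$ so that its
radius is one. After $H$ is eliminated by the constraint, the vector
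$\bm\xi=(\phi,v,m,n,b^2e^{-4c})$ obeys a smooth autonomous system
\begin{equation}
\dot{\bm\xi}=M\bm\xi+\mathcal N(\bm\xi),\qquad \mathcal N=O(|\bm\xi|^2).
\end{equation}
The eigenvalues of $M$ are $-\nu$, $\nu-4$, and $-4$, the last with multiplicity
three. Solutions near the origin therefore decay exponentially. The vector
$\bm Y=e^{\nu\ell}\bm\xi$ satisfies
\begin{equation}
\label{eq:integral}
\begin{aligned}
\bm Y(\ell)={}&e^{(M+\nu)\ell}\,\bm Y(0)\\
&+\int_0^\ell e^{(M+\nu)(\ell-\ell')}
e^{\nu\ell'}\mathcal N\bigl(e^{-\nu\ell'}\bm Y\bigr)\,d\ell' .
\end{aligned}
\end{equation}
Since $\nu<2$, the matrix exponential is bounded and tends to the projector on
the source mode. The integrand is bounded by $C|\bm\xi||\bm Y|$, so Gronwall's
inequality shows that $\bm Y$ is bounded. The nonlinear term and all its
$\bm Y$ derivatives are then $O(e^{-\nu\ell'})$.

Differentiate eq.~\eqref{eq:integral} with respect to the initial data or other
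smooth parameters that leave $\nu$ fixed. At each order, the result is a linear
equation with integrable coefficients. Gronwall's inequality shows that $\bm Y$
converges together with all these derivatives. The quantities $H-1$, $m$, and
$n$ decay exponentially with their derivatives. Hence $a-\ell$, $c-\ell$, and
$\sigma$ converge in the same sense. The source and the boundary normalisations
thus depend smoothly on the data.

\subsection{Matching at small dilaton}
\label{app:match}

Apply this result to the compact family of input (a), normalised by
eq.~\eqref{eq:norm}. For small $\epsilon$, each solution crosses
$\phi=\epsilon$ once, with $v>0$. At the crossing, the quantities
\begin{equation}
a-A_\epsilon,\quad c-A_\epsilon,\quad\sigma,\quad v,\quad m,\quad n,\quad H-1
\end{equation}
tend to zero with all their $(\phi_0,b)$ derivatives.

Shift $a$ and $c$ by $A_\epsilon$, and $\phi$ by $\epsilon$. The continuation
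then has the potential $U_0(\epsilon)\hat U/12$ and the coupling
$\hat f+e^{-4A_\epsilon}f_0(\epsilon)$. These tend to $\hat U$ and $\hat f$. On
any finite interval of $\ell$, the continuation converges to the outer solution
by smooth dependence on data and parameters. Beyond a sufficiently long
interval, appendix~\ref{app:ads} applies at $\phi_\infty$.

The condition $v>0$ is preserved. Near the start this follows from
$\hat U'(0)>0$, near the end from the nonzero source, and in between from
compactness. The boundary normalisations therefore converge, with all
derivatives, to those of the outer solution. This proves eq.~\eqref{eq:map}.

\subsection{Rounding of corners and pulse edges}
\label{app:smooth}

Where $v>0$, take $\phi$ as the independent variable and eliminate $v$ by
eq.~\eqref{eq:constraint}. Equations~\eqref{eq:H}--\eqref{eq:n} then contain $U$
and $f$ but not their derivatives. At a step of $f$, the metric functions and
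$(H,m,n)$ are continuous, and only $v$ jumps.

Replace a corner or a step by a smooth interpolation on a short interval. The
right sides and their derivatives with respect to the state remain bounded. At
a pulse edge this uses $y^2\geq Q-2\mu^2$, which is close to one. By Gronwall's
inequality, the solution and its parameter derivatives change by an amount of
the order of the length of the interval. Positivity of $f$ can be kept, and so
can monotonicity where it holds.

\subsection{Pulse trains}
\label{app:train}

Fix $X$ and a bounded range of $z$. For $h=0$, the linearisation of
eqs.~\eqref{eq:reduced} at $(Q,\mu)=(1,0)$ is $-\gamma$ times the identity. The
argument of appendix~\ref{app:ads} shows that nearby solutions relax
exponentially, and that the limits of $\delta c$ and $\lambda$ are smooth in the
data. One pulse followed by complete relaxation is therefore a smooth map. It
changes $(\delta c,\lambda)$ by
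\begin{equation}
w\,(K_c,K_\lambda)+O(w^2),
\end{equation}
and the error bound also holds for each $z$ derivative.

Take finitely many heights $h_i$ with weights $\varrho_i\geq0$. Repeat $J$ times
a cycle of pulses of widths $w\varrho_i/J$. This is Euler's method for
eq.~\eqref{eq:flow} and for its variational equations. Its error is $O(1/J)$ as
long as the flow stays in the chosen range of $z$. At fixed $J$, complete
relaxation can be replaced by sufficiently long finite gaps, including the gap
before the first pulse. From that pulse on, the solution stays close to
$(Q,\mu)=(1,0)$, so $v>0$.

For a continuous density, eq.~\eqref{eq:kernels} gives
\begin{equation}
\bigl|(x\partial_x)^kK_{c,\lambda}(x)\bigr|\leq C_k\min(x,\sqrt x).
\end{equation}
If $\varrho\leq Ch^{-1-\zeta}$, the heights below $h_-$ and above $h_+$
contribute $O(h_-^{1-\zeta})+O(h_+^{1/2-\zeta})$ to the rates in
eq.~\eqref{eq:flow}. The same bound holds for their $\ln z$ derivatives,
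uniformly on $0<z\leq Z$. These tails can be made arbitrarily small when
$1/2<\zeta<1$. The remaining integral is a limit of Riemann sums with nonnegative
weights, which is the case already treated.

\subsection{Return to AdS asymptotics}
\label{app:cap}

We end the exponential region at a point $\phi_1$ far beyond the last pulse and
keep $\hat f=0$. The potential is continued by the superpotential
method~\cite{ST,DFGK}. Choose a smooth function $\tilde X(\phi)$ with
$0\leq\tilde X'\leq1$, equal to $X$ near $\phi_1$ and to $\phi-\phi_\infty$ near
$\phi_\infty$. Define
\begin{equation}
\frac{W'}{W}=\frac{\tilde X}{6},\qquad
\hat U=\frac{W^2}{2}\bigl(24-\tilde X^2\bigr),
\end{equation}
and normalise $W$ so that $\hat U$ is continuous at $\phi_1$. Then $H=W$,
$v=\tilde XW$, and $m=n=0$ solve eqs.~\eqref{eq:eom}. This solution continues
the fixed point $(Q,\mu)=(1,0)$.

For $\phi>\phi_\infty$,
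\begin{equation}
\hat U'=W^2\tilde X\Bigl(4-\frac{\tilde X^2}6-\tilde X'\Bigr)>0 .
\end{equation}
Near $\phi_\infty$, the potential has the form~\eqref{eq:ads} with exponent one.
The solution obeys $d\phi/da=-(\phi-\phi_\infty)$ there, so its source is
nonzero.

Moving $\phi_1$ only translates this end piece and multiplies it by a constant.
As the last gap grows, the solutions at all fields enter it with
$(Q,\mu)\to(1,0)$. By appendix~\ref{app:ads}, they satisfy property (iii), and
the end piece contributes a vanishing amount to the shifts~\eqref{eq:shifts}.
Finally, $d\ln B/d\ln b$ converges uniformly to a function with a positive lower
bound. The pulse trains of sections~\ref{sec:attain} and~\ref{sec:example}
therefore define completions in the sense of section~\ref{sec:completion}.

\end{document}
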